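# Exact short-time height distribution of the Kardar-Parisi-Zhang interface on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** At short times, the one-point height $H$ of an initially flat Kardar-Parisi-Zhang (KPZ) interface on a ring is governed by a large deviation function $S(H,\ell)$, where $2\ell$ is the rescaled length of the ring. This function has been known only in limiting regimes. We determine it for all $H$ and $\ell$. The optimal noise at the initial time, regarded as a periodic Schrödinger potential, has a band spectrum that solves a closed boundary-value problem on the energy axis. We show that this problem has a unique solution and express $S$ as a dilogarithmic integral over the spectrum. Three explicit results follow by asymptotic evaluation. One formula joins the Gaussian body of the distribution to its far Gaussian tail. An elliptic crossover function describes the rounding of the second-order transition on a short ring. The finite-size transition on a long ring has order $7/2$, rather than the previously reported $5/2$, and we obtain its amplitude.

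## I. Introduction

The KPZ equation [1],

$$\partial_t h=\nu\partial_x^2h+\frac\lambda2(\partial_xh)^2+\sqrt D\,\xi(x,t),\tag{1}$$

describes an interface driven by a Gaussian white noise $\xi$. Let $H$ be the height at one point at time $T$, with the systematic drift removed. When $\epsilon=D\lambda^2\sqrt T/\nu^{5/2}$ is small, the distribution of $H$ is controlled by a single most likely history of the interface. Finding that history is the task of the optimal fluctuation method (OFM) [2,3], which Lin and Tsai justified rigorously on the infinite line [4].

On the line the problem is solved. The large deviation function is known for droplet [5] and flat [6] initial conditions. Krajenbrink and Le Doussal integrated the OFM equations themselves by inverse scattering [7], and Tsai gave a rigorous treatment [8].

The ring is less well understood. Smith, Meerson and Sasorov (SMS) [9] considered a flat initial interface on a ring of length $2L$. They obtained the Gaussian body, both far tails, a second-order transition at $L/\sqrt{\nu T}\to0$, and a fractional-order transition at $L/\sqrt{\nu T}\to\infty$. Each regime needed its own approximation, and the central part of their phase diagram was left without an analytic solution. Later work treated the spatially averaged height by asymptotic and numerical methods [10]. The exact distributions known for periodic KPZ growth [11] concern the opposite, strongly nonlinear limit.

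Here we solve the problem of SMS at arbitrary height and ring size. We use the Lax pair of Ref. [7], together with the observation made there that the linear problem simplifies at the initial and final times. A ring has no scattering states, so we work with Floquet solutions, as in finite-gap theory [12,13]. The new steps are an identity that closes the problem on the band spectrum, the determination of the integer phases in that identity, and a uniqueness argument.

Section II formulates the problem. Section III states and derives the exact solution, with technical steps placed in the Appendices. These parts involve no approximation beyond the OFM. Sections IV–VI evaluate the solution asymptotically, without rigorous error bounds, and Sec. VII summarizes the results.

## II. OFM on a ring

### A. Governing equations and constraints

We take $\lambda<0$ and measure $t$, $x$ and $h$ in units of $T$, $\sqrt{\nu T}$ and $\nu/|\lambda|$. The ring has length $2\ell=2L/\sqrt{\nu T}$, and

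$$-\ln\mathcal P\simeq \frac{S(H,\ell)}{\epsilon},\qquad S=\min\ \frac12\int_0^1dt\int_{-\ell}^{\ell}dx\,\rho^2 .\tag{2}$$

The minimum is over noise histories $\rho(x,t)$ that produce $h(0,1)=H$. It is attained on a periodic solution of [3,9]

$$h_t=h_{xx}-\tfrac12h_x^2+\rho,\qquad \rho_t=-\rho_{xx}-(\rho h_x)_x,\tag{3}$$

$$h(x,0)=0,\qquad \rho(x,1)=\Lambda\delta(x).\tag{4}$$

The integral $\int\rho\,dx=\Lambda$ is conserved, and $\rho$ and $H$ have the sign of $\Lambda$. We call a solution *symmetric* if it is even in $x$. Appendix A establishes the following facts.

1. For every $H$, the minimum in (2) is attained on a symmetric solution.
2. For each $\Lambda>0$ there is exactly one solution. It depends continuously on $\Lambda$, and $H$ increases with $\Lambda$.
3. Some connected family of symmetric solutions contains the zero solution and reaches every $\Lambda<0$.
4. Symmetric solutions obey $\int|h_{xx}|dx\le|\Lambda|$ and $|\rho|\le \text{const}\,(1-t)^{-1/2}$.

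### B. Lax pair

Set $q=e^{-h/2}$, $r=\rho e^{h/2}/4$ and $\zeta=\Lambda e^{H/2}/4$. Then

$$q_t=q_{xx}-2rq^2,\qquad -r_t=r_{xx}-2r^2q,\qquad q(x,0)=1,\qquad r(x,1)=\zeta\delta(x).\tag{5}$$

These equations are the compatibility conditions of [7]

$$\psi_x=\begin{pmatrix}\kappa&r\\ q&-\kappa\end{pmatrix}\psi,\qquad
\psi_t=\begin{pmatrix}rq-2\kappa^2&-r_x-2\kappa r\\ q_x-2\kappa q&2\kappa^2-rq\end{pmatrix}\psi .\tag{6}$$

At $t=0$ the first system is solved by $\psi=(f'+\kappa f,\,f)$, where $f$ obeys Hill's equation

$$-f''+\tfrac14\rho_0(x)f=Ef,\qquad \rho_0(x)=\rho(x,0),\qquad E=-\kappa^2 .\tag{7}$$

## III. Exact solution

### A. Spectral problem and main result

We recall some standard facts about Eq. (7) with a smooth real potential of period $2\ell$ [12]. Its spectrum consists of bands $[E_{2n-2},E_{2n-1}]$ separated by gaps $(E_{2n-1},E_{2n})$, $n\ge1$. The gap widths decay faster than any power of $n$. We count the half-line $E<E_0$ as gap $0$.

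The trace of the monodromy matrix, $\Delta(E)=2\cosh\theta$, is an entire function determined by the edges $E_j$. The Floquet exponent $\theta$ is analytic for $\operatorname{Im}E>0$. On the real axis we write $\theta=\gamma-ip$. On the bands $\gamma=0$ and $p$ increases. In gap $n$, $\gamma>0$ and $p=n\pi$.

We choose $\operatorname{Re}\kappa>0$, so that $\kappa=-ik$ at $E=k^2+i0$. At large $E$,

$$\theta=2\ell\kappa+\frac{\Lambda}{8\kappa}-\frac{I}{128\kappa^3}+\dots,\qquad \Lambda=\int\rho_0\,dx,\qquad I=\int\rho_0^2\,dx.\tag{8}$$

All limits $E\to\infty$ are taken with $\kappa$ at a distance of at least $\pi/8\ell$ from the points $i\pi n/2\ell$. This includes the circles $C_N$ defined by $|\kappa|=(N+\frac12)\pi/2\ell$.

Define
$$R(E)=4E(\Delta^2-4),\qquad \sqrt{-R}=4\kappa\sinh\theta .$$
Suppose that all gaps are open, $E_0\ne0$ and $E_2>0$. The set $\Sigma$ of real $E$ with $R\ge0$ is then a union of intervals $\Sigma_n=[a_n,b_n]$, which we call cuts:

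$$\Sigma_0=\begin{cases}[0,E_0],&E_0>0,\\ [E_0,\min(0,E_1)],&E_0<0,\end{cases}\qquad \Sigma_n=[\max(0,E_{2n-1}),E_{2n}],\quad n\ge1.\tag{9}$$

A **spectral solution** consists of such a spectrum, a number $\zeta$ with the sign of $E_0$, and a function $\Omega=w-i\varphi$. The function $\Omega$ must be analytic for $\operatorname{Im}E>0$, continuous up to the real axis, and satisfy

$$w=0\ \text{ on }\Sigma,\qquad \varphi=n\pi\ \text{ on }[b_{n-1},a_n]\quad(n\ge0,\ b_{-1}=-\infty),\tag{10}$$

$$\chi(E)\equiv\Omega-4E-\ln\frac{\sqrt{-R}}{|\zeta|}\to0\qquad(E\to\infty).\tag{11}$$

The logarithm is taken real for $E<a_0$. This problem makes no reference to $x$ or $t$. Section III D turns it into an integral equation for $\Delta$.

**Main result.** *Fix any $\ell>0$.*

*(i) For each $\Lambda>0$ there is exactly one spectral solution with $E_0>0$ and this value of $\Lambda$. For each $E_0<0$ there is exactly one spectral solution.*

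*(ii) The spectra of these solutions are precisely the spectra of the nonzero symmetric solutions of Eqs. (3) and (4).*

*(iii) The height and the action are given by*

$$H=2\ln\frac{4\zeta}{\Lambda},\qquad \Lambda=\frac{16}\pi\left(\int_0^\infty\gamma\,dk-\int_0^\infty p\,d\kappa\right),\tag{12}$$

$$S=-2\Lambda-\frac{16}\pi\int_0^\infty\!dk\left[\gamma u+\gamma^2+\mathrm{Li}_2(e^{-2\gamma})-\frac{\pi^2}6\right]+\frac{16}\pi\int_0^\infty\!d\kappa\left[pu-\operatorname{Im}\mathrm{Li}_2(e^{2ip})\right].\tag{13}$$

*Here $u=8E+\ln(4|E|/\zeta^2)$, with $E=k^2$ in the $k$-integrals and $E=-\kappa^2$ in the $\kappa$-integrals.*

Equations (12) and (13) give $S(H,\ell)$ in parametric form. The parameter is $\Lambda$ for $H>0$, where the $\kappa$-integrals vanish, and $E_0$ for $H<0$. If several values of $E_0$ give the same $H$, the smallest action is to be taken.

The optimal final profile follows by Fourier inversion of

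$$\Delta(k^2)=2\cos2k\ell+\zeta\int_{-\ell}^{\ell}e^{-h(\ell+y,1)/2}\cos2ky\,dy.\tag{14}$$

Dilogarithms of a quasi-momentum also occur in semiclassical overlaps of Bethe states [14], but the Bethe ansatz is not used here.

### B. From an optimal path to a spectral solution

Take any nonzero symmetric solution. Since $\rho_0$ has the sign of $\Lambda$, so does $E_0$.

Let $c$ and $s$ solve Eq. (7) with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$. Put $s_*=s(2\ell)$ and $c_*=c'(2\ell)$. For an even potential $c(2\ell)=s'(2\ell)=\cosh\theta$, and therefore $s_*c_*=\sinh^2\theta$. The Floquet solutions with multipliers $e^{\pm\theta}$ are
$$f_\pm=c\pm Ms,\qquad M=\sinh\theta/s_* .$$

Each solution $f$ extends in time to a solution $\psi$ of Eq. (6). On the line $x=0$ we have $q_x=r_x=0$, and $r$ is integrable in $t$. Hence $\psi(0,t)$ has a limit at $t=1$. For $f=c$ and $f=s$ this limit is entire in $\kappa$.

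At $t=1$, the component $\psi_1$ is proportional to $e^{\kappa x}$ between the delta functions. Across $x=0$, $\psi_2$ is continuous and $\psi_1$ jumps from $B$ to $A$. By symmetry, half of the jump occurs on each side:

$$A=\psi_1(0,1)+\tfrac\zeta2\psi_2(0,1),\qquad B=\psi_1(0,1)-\tfrac\zeta2\psi_2(0,1).\tag{15}$$

The monodromy matrix at $t=1$, based at $x=0^-$, is therefore
$$\begin{pmatrix}e^{2\kappa\ell}&0\\ \hat q&e^{-2\kappa\ell}\end{pmatrix}\begin{pmatrix}1&\zeta\\0&1\end{pmatrix},\qquad \hat q=\int_0^{2\ell}q(x,1)\,e^{2\kappa(x-\ell)}dx .$$
It is conjugate to the monodromy matrix at $t=0$, so its trace gives Eq. (14). It never equals $\pm\mathbb 1$, so all gaps are open.

For the Floquet solutions, $e^{2\kappa\ell}A_\pm=e^{\pm\theta}B_\pm$. The determinant $\det(\psi_+,\psi_-)=2M$ is independent of $x$ and $t$. We evaluate it at $x=0^-$, $t=1$, where $\psi=(B,(A-B)/\zeta)$, and find

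$$B_+B_-=-\zeta e^{2\kappa\ell}/s_*,\qquad A_+A_-=-\zeta e^{-2\kappa\ell}/s_* .\tag{16}$$

Now define $Y_\pm=s_*A_\pm B_\pm/\zeta$. Since $A$ and $B$ are linear in $f$,
$$\zeta Y_\pm=s_*A_cB_c+c_*A_sB_s\pm(A_cB_s+A_sB_c)\sinh\theta .$$
At $x=0$, changing the sign of $\kappa$ conjugates the time matrix in (6) by $\operatorname{diag}(1,-1)$. It follows that $A_s(-\kappa)=B_s(\kappa)$ and $A_c(-\kappa)=-B_c(\kappa)$. Together with Eq. (16), this yields the central identity

$$Y_\pm=g_1(E)\pm g_2(E)\sqrt{-R},\qquad Y_+Y_-=1,\tag{17}$$

where $g_1$ and $g_2$ are real entire functions.

Thus $Y_+$ has no zeros. It has unit modulus on $\Sigma$ and is real on the rest of the real axis. The function $\Omega=\ln(Y_+\operatorname{sgn}\zeta)$ consequently has $w=0$ on $\Sigma$, while $\varphi$ is an integer multiple of $\pi$ on each interval between cuts. The associated function $\chi$ satisfies

$$e^{\chi}=\frac{A_+B_+}{4\kappa M}\,e^{-4E}.\tag{18}$$

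Appendix B shows that $\chi\to0$. Appendix C shows that $E_2>0$ and that the integers are those in Eq. (10). Every nonzero symmetric solution therefore gives a spectral solution. Appendix E derives Eqs. (12) and (13) for it.

Symmetric solutions exist for every $\Lambda>0$. Along the connected family of Sec. II A, $E_0$ is continuous, vanishes at $\Lambda=0$, and obeys the variational bound $E_0\le\Lambda/8\ell$. Hence it takes every negative value. This proves existence in (i). Statement (ii) then follows from uniqueness, which we prove next.

### C. Uniqueness

A count of the zeros of $\Omega'$ (Appendix D) shows that every spectral solution obeys

$$w>0\ \text{on }(b_{n-1},a_n),\qquad n\pi\le\varphi\le(n+1)\pi\ \text{on }\Sigma_n\quad(n\ge1),\qquad \varphi\le\pi\ \text{on }\Sigma_0.\tag{19}$$

Let $\delta$ denote the difference between two spectral solutions. If both have $E_0>0$ and the same $\Lambda$, set $W=1$. If they have the same $E_0<0$, set $W=1/(E-E_0)$. In the spirit of the monotonicity argument of Lasry and Lions [15], we consider
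$$F(E)=W\,\delta\theta\,\delta\Omega/\kappa .$$

By Eqs. (8) and (11), $F=O(E^{-2})$ on $C_N$. It is integrable at $E=0$. In the second case it is bounded near $E_0$, where $\theta$ and $\Omega$ vanish at least as a square root. By Cauchy's theorem, its integral along the real axis is zero. On that axis,

$$\operatorname{Im}F=W\times\begin{cases}(\delta\gamma\,\delta w-\delta p\,\delta\varphi)/k,&E>0,\\ -(\delta\gamma\,\delta\varphi+\delta p\,\delta w)/\kappa,&E<0.\end{cases}\tag{20}$$

For $E>0$, each solution has $\gamma\ge0$, $w\ge0$ and $\gamma w=0$, so $\delta\gamma\,\delta w\le0$. Moreover, by (10) and (19), the points $(p,\varphi)$ of both solutions lie on the same nondecreasing staircase. Hence $\delta p\,\delta\varphi\ge0$.

For $E<0$, expression (20) vanishes unless one solution is in the first band and the other is in the first gap. Subtract the former from the latter. Then $\delta\gamma$, $\delta p$ and $\delta w$ are positive and $\delta\varphi\ge0$.

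Since $W>0$ wherever these terms are nonzero, $\operatorname{Im}F\le0$ everywhere. The inequality is strict wherever one solution has a band and the other has a gap. The vanishing of the integral therefore forces the two spectra to coincide.

Finally, $(\delta\Omega)^2$ is now real on the whole real axis, so it extends to an entire function. It is bounded on the circles $C_N$ and vanishes at $a_0$. Hence $\delta\Omega=0$, and Eq. (11) gives $\delta\zeta=0$. This completes the derivation of the main result.

### D. Closed integral equation

The function $\chi$ is real on the real axis outside $\Sigma$. On $\Sigma_n$ its imaginary part is $\sigma=(n+\frac12)\pi-\varphi$, and $|\sigma|\le\pi/2$ for $n\ge1$. Therefore

$$\chi(E)=\frac1\pi\int_\Sigma\frac{\sigma(E')\,dE'}{E'-E},\qquad 2\operatorname{Re}\chi=-\ln\frac{Re^{8E}}{\zeta^2}\quad\text{on }\Sigma.\tag{21}$$

In particular, $\chi\simeq\chi_1/E$ at infinity, with a constant $\chi_1$.

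We can eliminate $\sigma$ by integrating $\chi\cos(2y\sqrt E)/\sqrt{-R}$ around $C_N$. For $|y|\le\ell$ this integral tends to zero. Collapsing the contour onto the cuts gives, for $E_1\neq0$,

$$\sum_{n\ge0}(-1)^n\int_{\Sigma_n}\frac{\cos(2y\sqrt E)}{\sqrt{R(E)}}\,\ln\frac{R(E)e^{8E}}{\zeta^2}\,dE=0,\qquad |y|\le\ell .\tag{22}$$

In view of Eq. (14), this is a closed equation for the final profile.

Another form is convenient for approximations. Let $\langle\cdot\rangle_n$ denote the average over $0<\alpha<\pi$, with $E=\frac12(a_n+b_n)+\frac12(b_n-a_n)\cos\alpha$. The principal value of $\langle(E-E')^{-1}\rangle_n$ vanishes for $E'$ in $\Sigma_n$, so Eq. (21) gives

$$\Big\langle\ln\frac{Re^{8E}}{\zeta^2}\Big\rangle_n=\frac2\pi\sum_{j\ne n}\int_{\Sigma_j}\sigma(E')\Big\langle\frac1{E-E'}\Big\rangle_n dE' .\tag{23}$$

On a narrow cut, $\sigma$ is odd about the center to leading order. Such a cut contributes to the right side only at second order in its width.

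## IV. Edwards-Wilkinson regime and beyond

Suppose that $E_1>0$ and that all gaps with $n\ge1$ are narrow. Then $\theta\simeq2\ell\sqrt{E_0-E}$ and $\Lambda\simeq8\ell E_0$. Equation (23) with $n=0$ becomes
$$\ln\zeta^2=4E_0+\ln(4\ell^2E_0^2)+\Big\langle\ln\frac{\sinh^2\theta}{\theta^2}\Big\rangle_0 .$$
Using Eq. (12) and the product formula for $\sinh\theta$, we obtain

$$H=\frac{\Lambda}{2\ell}+4\sum_{n=1}^\infty\ln\left[\frac12+\frac12\sqrt{1+\frac{\Lambda\ell}{2\pi^2n^2}}\,\right],\qquad S=\int\Lambda\,dH .\tag{24}$$

To estimate the neglected gaps, note that $\Omega\simeq4\sqrt{E(E-E_0)}$ up to logarithmic terms. Equation (23) then shows that the maximum $\gamma_n$ of $\gamma$ in gap $n$ is $e^{-\omega_n}$ up to a power-law factor, where
$$\omega_n=\frac{\pi n}{\ell}\sqrt{\frac{\pi^2n^2}{\ell^2}+\frac\Lambda{2\ell}} .$$

The corrections to (24) are thus exponentially small when $\omega_1\gg1$. On a short ring this covers all $\Lambda>\Lambda_c\equiv-2\pi^2/\ell$, except for a narrow window near $\Lambda_c$. On any ring it covers sufficiently large positive $H$.

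Two limits provide checks. As $\Lambda\to+\infty$, the last term in the expression for $H$ approaches $(4/\pi)\sqrt{\Lambda\ell/2}$. This gives $S\simeq H^2\ell-16\ell^2H^{3/2}/3\pi$, the two-term tail that SMS found by the hodograph method.

As $\Lambda\to0$ at arbitrary $\ell$, Eq. (23) gives $\gamma_n=|\zeta|e^{-4k_n^2}/2k_n$, where $k_n=\pi n/2\ell$. By Eq. (12), gap $n$ contributes $4\gamma_n^2/\ell$ to $\Lambda$. Including these contributions, we find

$$H\simeq\Lambda\left[\frac1{2\ell}+\frac{\ell}{2\pi^2}\sum_{n=1}^\infty\frac{1-e^{-2\pi^2n^2/\ell^2}}{n^2}\right],\tag{25}$$

which is the full Edwards-Wilkinson result of Ref. [9].

## V. Large positive $\lambda H$

### A. Beyond the traveling front

On a short ring, the first gap reaches $E=0$ when $\Lambda=\Lambda_c$. Since $E_2$ must remain positive, the gap has to open. This is the spectral origin of the second-order transition found by SMS.

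For $\Lambda<\Lambda_c$, the cut $\Sigma_1=[0,E_2]$ is exponentially narrow. The spectrum is then that of a one-gap Lamé potential with $E_2=0$. Let $K$ and $\mathbf E$ be the complete elliptic integrals with parameter $m$. Then

$$E_0=-\frac{K^2}{\ell^2},\qquad E_1=mE_0,\qquad \Lambda=-\frac{8K}{\ell}\,[2\mathbf E-(1-m)K].\tag{26}$$

On the first band,
$$\frac{dp}{dE}=\frac{\ell\,[E_0(1-\mathbf E/K)-E]}{\sqrt{|E(E-E_0)(E-E_1)|}} .$$
Equation (23) now gives

$$H=4(E_0+E_1)+\Big\langle\ln\frac{256|E|\sin^2p}{\Lambda^2}\Big\rangle_0 .\tag{27}$$

After a Landen transformation, the first term is the traveling-front result of SMS. The second term accounts for the temporal boundary layers, which that result omits. As $m\to1$ it tends to $-2\ln2$, reproducing the subleading term of the infinite-line tail [6].

SMS report a numerical solution with $\ell=0.5$ and $\Lambda=-48$. It has front speed $66.5$ and $H=-68.3$. For these parameters Eq. (26) gives $m\simeq0.358$. Evaluated by hand, the two terms in (27) are $-66.5$ and $-1.8$, which accounts for both numbers.

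The action quoted for that solution, $2073$, cannot serve as a test. It exceeds the quoted traveling-front action, $2051$, which is an upper bound on $S$. Indeed, by the comparison principle, the noise of the front drives a flat interface at least as far as it drives the front.

### B. Rounding of the second-order transition

Let $\ell\ll1$, with $E_1$ and $E_2$ of order $\ell^2$. Put $\bar E=(E_1+E_2)/2$. Then $E_0\simeq\bar E-\pi^2/4\ell^2$ and $\Lambda\simeq8\ell E_0$.

For $|E|\ll\ell^{-2}$, the outer solution $4\sqrt{E(E-E_0)}$ reduces to $2\pi\sqrt E/\ell$. The local solution that matches it is

$$\Omega'=\frac\pi\ell\,\frac{E-E_*}{\sqrt{E(E-E_1)(E-E_2)}} .\tag{28}$$

We now set $m=E_1/E_2$, so that $-\infty<m<1$. The condition that $w$ vanish at both $0$ and $E_1$ gives $E_*=E_2(1-\mathbf E/K)$. The condition that $\varphi$ grow by $\pi$ across $\Sigma_1$ gives, by Legendre's relation, $E_2=(\ell K/\pi)^2$.

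At $|E|\gg\ell^2$, the expansion of (28) adds the term $-2\pi(\bar E-E_*)/(\ell\sqrt E)$ to $\Omega$. This term continues into the outer region as $-4(\bar E-E_*)\sqrt{1-E_0/E}$. By Eqs. (11) and (12), it shifts $H$ by $8(\bar E-E_*)$. Hence

$$\Lambda=\Lambda_c+\frac{4\ell^3}{\pi^2}(1+m)K^2,\qquad H=\frac\Lambda{2\ell}+C+\frac{4\ell^2}{\pi^2}K\,[2\mathbf E-(1-m)K].\tag{29}$$

The constant is the value of the last term in the formula for $H$ in (24) at $\Lambda=\Lambda_c$:
$$C=4\sum_{n\ge1}\ln\frac{1+\sqrt{1-n^{-2}}}2\simeq-3.45 .$$

As $m$ runs from $1$ to $-\infty$, the curvature $S''=d\Lambda/dH$ changes smoothly from $2\ell$ to $2\ell/3$. These are the two values between which it jumps in Ref. [9]. The transition is therefore centered at $H=-\pi^2/\ell^2+C$ and has a width of order $\ell^2$.

## VI. Large negative $\lambda H$

### A. The inviscid limit

For $H\sim\ell^2\gg1$, many cuts contribute and logarithmic terms are negligible. The staircase in (19) becomes the line $\varphi=p$ wherever $p>0$. In gap $0$ we have $p=0$ and $\varphi\le0$ on this scale. Also, $\Omega-\theta\simeq4E-H/2$ at infinity. The Cauchy representations of $\theta/\kappa$ and $\Omega-\theta$ give

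$$p=2\ell k+\frac{2k}\pi\,\mathrm{PV}\!\!\int_0^\infty\!\frac{\gamma\,dk'}{k'^2-k^2},\qquad w=\gamma+4k^2-\frac H2+\frac2\pi\,\mathrm{PV}\!\!\int_0^\infty\!\frac{k'(p-\varphi)\,dk'}{k'^2-k^2}.\tag{30}$$

Here $\gamma$, $w$, $p$ and $p-\varphi$ are nonnegative, and $\gamma w=p(p-\varphi)=0$. These are the optimality conditions of a strictly concave quadratic problem, in which $w$ and $p-\varphi$ are the Lagrange multipliers. By Eq. (13), the value of that problem is the action:

$$S=\frac{16}\pi\max_{\gamma\ge0,\ p\ge0}\int_0^\infty\left[(H-8k^2)\gamma-\gamma^2\right]dk .\tag{31}$$

The ring size enters only through the constraint $p\ge0$. Without that constraint, the maximizer is $\gamma^{(0)}=4\max(k_2^2-k^2,0)$, with $k_2^2=H/8$. It gives the infinite-line result $S_\infty=8\sqrt2\,H^{5/2}/15\pi$ [2,3].

### B. A phase transition of order 7/2

For $\gamma=\gamma^{(0)}$, Eq. (30) gives at small $k$

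$$p^{(0)}\simeq\frac{16}{3\pi k_2}\,k\,(k^2-k_1^2),\qquad k_1^2=3k_2\Big(k_2-\frac{\pi\ell}8\Big).\tag{32}$$

The constraint becomes active at $H_c^+=\pi^2\ell^2/8$, in agreement with Ref. [9]. Just above this height, $k_1^2\simeq3(H-H_c^+)/16$.

Changing $\gamma^{(0)}$ by $\delta\gamma$ on its support lowers (31) by $(16/\pi)\int\delta\gamma^2dk$. The Hilbert transform preserves the $L^2$ norm, so this equals $(16/\pi)\int\delta p^2dk$. The least costly choice is $\delta p=-p^{(0)}$ on $0<k<k_1$ and $\delta p=0$ elsewhere. The corresponding $\delta\gamma$ decays as $k^{-2}$, so truncating it at $k\simeq k_2$ changes the cost only at relative order $(k_1/k_2)^3$. Integrating $(p^{(0)})^2$, we find

$$S\simeq\frac{8\sqrt2}{15\pi}H^{5/2}-\frac{16\sqrt3}{35\pi^3}\,\frac{(H-H_c^+)^{7/2}}{H_c^+},\qquad 0<H-H_c^+\ll H_c^+ .\tag{33}$$

SMS reported the exponent $5/2$, and the source of the difference can be identified. They parametrize the solution by the square roots $r_1$ and $r_2$ of the minimum and maximum of $\rho_0$. To leading order $r_j=2k_j$. They find that $S$ changes by a term proportional to $r_1^5$ at fixed $r_2$, and then set $H\simeq2r_2^2$.

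However, $H$ has a correction of the same order. Setting $w=\gamma=0$ at $k=r_2/2$ in Eq. (30) gives
$$H\simeq2r_2^2-\frac{32\,r_1^5}{45\pi^2r_2^3}.$$
At fixed $r_2$, this changes the regular part $S_\infty(H)$ by $-512r_1^5/135\pi^3\simeq-0.12\,r_1^5$, to be compared with their numerical fit $-0.14\,r_1^5$. The $r_1^5$ term thus belongs to $S_\infty(H)$ and is absent at fixed $H$.

Equation (33) can also be checked without the spectral solution. In the inviscid problem, inserting a short uniform segment at $x=\ell$ shows that $\partial_\ell S=\int_0^1\rho(\ell,t)^2dt$. The inner hodograph solution in Appendix F of Ref. [9] gives $\rho(\ell,t)=r_1^2-(3\pi^2r_2t/16)^2$ until this expression vanishes. Hence
$$\partial_\ell S=\frac{128\,r_1^5}{45\pi^2r_2}.$$
This coincides with the $\ell$-derivative of Eq. (33), including the coefficient.

## VII. Summary and discussion

We have reduced the OFM problem on a ring, without approximation, to the spectral problem (10) and (11). That problem is uniquely solvable, and Eqs. (12) and (13) give the large deviation function for every height and ring size. The regimes of Ref. [9] correspond to different shapes of the spectrum:

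| Regime | Spectrum | Result |
|---|---|---|
| Gaussian body and far tail $H\to+\infty$ | narrow gaps | Eqs. (24), (25) |
| Traveling front | one open gap, ending at $E=0$ | Eq. (27) |
| Transition at small $\ell$ | first gap meeting $E=0$ | Eq. (29) |
| Transition at large $\ell$ | gap $0$ growing to macroscopic size | Eq. (33) |

At general parameters the solution is implicit, because the band edges must be found from the equations of Sec. III. We have not proved that $H$ is monotonic in $E_0$ for $H<0$. The rule of taking the smallest action makes the result independent of this question.

The closure relies on the simplicity of the monodromy matrix at the two ends of the time interval. It would be natural to try the same construction for a droplet on a ring.

## Appendix A: Symmetry, existence and bounds

We use the standard regularity theory and Gaussian bounds for linear parabolic equations [16]. Solutions are smooth except at the point $x=0$, $t=1$.

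The Feynman-Kac formula gives
$$H[\rho]=-2\ln\mathbb E\exp\Big[-\tfrac12\int_0^1\rho(X_s,1-s)\,ds\Big],$$
where $X$ is a Brownian motion on the ring with unit diffusivity, started at $0$. This functional is weakly continuous on $L^2$, so the minimum in (2) exists. Solutions of Eqs. (3) and (4) are the critical points of $\frac12\|\rho\|^2-\Lambda H[\rho]$.

By Hölder's inequality, $H[\rho]$ is concave. For $\Lambda>0$ the minimized functional is therefore strictly convex. Its critical point is unique, hence symmetric, and $H$ increases with $\Lambda$.

For $H<0$, replace $-\rho$ at each time by its symmetric decreasing rearrangement. This preserves the action. By the rearrangement inequality for products of symmetric decreasing periodic kernels [17], it does not decrease the expectation above. A symmetric minimizer therefore exists.

Following the time-reversal symmetry used in Ref. [6], put $V=h_x$ and $\tilde\rho=\rho+2h_{xx}$. Then
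$$\rho_t=-\rho_{xx}-(V\rho)_x,\qquad \tilde\rho_t=\tilde\rho_{xx}-(V\tilde\rho)_x,\qquad \tilde\rho(x,0)=\rho(x,0).$$
Both densities have the sign of $\Lambda$ and total mass $\Lambda$. Hence $\int|h_{xx}|dx\le|\Lambda|$, and symmetric solutions have $|V|\le|\Lambda|/4$. A bounded drift gives the stated bound on $\rho$.

To construct solutions, take an odd function $V$ and truncate it at $\pm|\Lambda|/4$. Solve the first equation backward from $\Lambda\delta(x)$, solve the second forward, and set
$$\mathcal TV=\tfrac12\int_0^x(\tilde\rho-\rho)\,dx' .$$
Then $|\mathcal TV|\le|\Lambda|/4$. Interior Hölder estimates make $\mathcal T$ compact and continuous on $L^2$. Its fixed points are exactly the symmetric solutions, and $\mathcal T=0$ at $\Lambda=0$.

The Leray-Schauder continuation theorem [18] now gives a connected family of fixed points that starts at the zero solution and reaches every $\Lambda$ of either sign. For $\Lambda>0$, compactness and uniqueness imply continuity in $\Lambda$.

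## Appendix B: Behavior at large $E$

The ratio $\eta=\psi_2/\psi_1$ obeys $\eta_x=q-2\kappa\eta-r\eta^2$. Its periodic solutions satisfy
$$\eta=\mathcal G*(q-r\eta^2),\qquad \mathcal G(x)=\frac{e^{-2\kappa x}}{1-e^{-4\kappa\ell}},\quad 0<x<2\ell .$$

The kernel is bounded in our limit $E\to\infty$. The integrals $\int|r|dx$ and $\int|q_{xx}|dx$ are bounded uniformly in $t$. Two integrations by parts and the contraction principle therefore give a solution
$$\eta=\frac q{2\kappa}+O(\kappa^{-2}),$$
uniformly in $x$ and $t$. It belongs to $\psi_+$, since its multiplier is $\exp(2\kappa\ell+\int r\eta\,dx)$.

We evaluate (18) on the lines $x=\pm\ell$, which avoid the delta function. At $t=1$ we have $A_+B_+=\psi_1(\ell,1)\psi_1(-\ell,1)$. On these lines,
$$\partial_t\ln\psi_1=2E+r(q-2\kappa\eta).$$
Let $M_\ell=f_+'(\ell)/f_+(\ell)$. Constancy of the Wronskian of $f_+(x)$ and $f_+(-x)$ gives $f_+(\ell)f_+(-\ell)=M/M_\ell$. Thus

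$$e^\chi=\left[1+\frac{(M_\ell-\kappa)^2}{4\kappa M_\ell}\right]\exp\left[2\int_0^1r(q-2\kappa\eta)\big|_{x=\ell}\,dt\right].\tag{B1}$$

Since $\eta(\ell,0)=1/(\kappa+M_\ell)$, we have $M_\ell-\kappa=O(1)$. Equation (B1) then gives $\chi=O(1/\kappa)$.

For real $\kappa\to\infty$, the local expansion near $x=\ell$ is
$$\eta=\frac{q}{2\kappa}-\frac{q_x}{4\kappa^2}+\frac{q_{xx}-rq^2}{8\kappa^3}+\dots,$$
and $M_\ell-\kappa=O(1/\kappa)$. Inserting this into (B1), we obtain

$$\chi_1=\frac12\int_0^1r(q_{xx}-rq^2)\big|_{x=\ell}\,dt .\tag{B2}$$

## Appendix C: The integer phases

Let $n\ge1$. On $[b_{n-1},a_n]$ the phase of $\sqrt{-R}$ is $-n\pi$. We must show that $\operatorname{Im}\chi=0$ there.

**The case $\Lambda>0$.** Here $E_2>E_0>0$. The function $Y_+$ has no zeros and depends continuously on $\Lambda$, so the integer $\varphi/\pi$ on each band is independent of $\Lambda$. As $\Lambda\to0$, Eq. (B1) gives $\chi\to0$ on every fixed circle $C_N$, $N\ge0$. That circle crosses band $N+1$. This proves Eq. (10).

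**The case $\Lambda<0$.** We first show that $E_2>0$. Set $\kappa=0$ and take the solution $\psi$ generated by $s$. The time matrix in (6) is then diagonal at $x=0$ and at $x=\ell$. Hence the polar angle of $(\psi_1,\psi_2)$ stays zero at $x=0$, and its continuation to $x=\ell$ stays in a fixed quadrant.

At $t=1$, $\psi_1$ is a positive constant and $\psi_2=\psi_1\int_0^xq\,dx'$. The angle at $x=\ell$ therefore lies in $(0,\pi/2)$. At $t=0$ it is the Prüfer angle of $s$ at zero energy. By Sturm's theorem, the lowest eigenvalue with $f(0)=f'(\ell)=0$ is positive. That eigenvalue is $E_1$ or $E_2$, so $E_2>0$.

Next let $E=k^2>0$ and write $\psi_+(0,t)=(-iX,Z)$. Then
$$X_t=(2k^2+rq)X-2krZ,\qquad Z_t=2kqX-(2k^2+rq)Z,$$
with $X(0)=k+\mu$, $Z(0)=1$ and $\mu=iM$. The number $\mu$ is positive on the bands and imaginary in the gaps.

Because $r<0$, both off-diagonal coefficients are positive. Consequently $X(1)=X_0+\mu X_1$ and $Z(1)=Z_0+\mu Z_1$, with positive $X_j$ and $Z_j$. Equations (15) and (18) give
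$$4k\,e^{\chi+4E}=\frac{(X_0+\mu X_1)^2}{\mu}+\frac{\zeta^2}4\,\frac{(Z_0+\mu Z_1)^2}{\mu}.$$

The right side has positive real part. At a band edge $\operatorname{Im}\chi$ jumps by only $\pi/2$, and on the high bands it is zero. Hence $|\operatorname{Im}\chi|<\pi/2$ for all $E>0$ away from the edges. This proves (10) on all bands at positive energy.

It remains to treat the interval $[E_1,0]$ when $E_1\le0$. The preceding bound gives $\pi\le\varphi(0)\le2\pi$. By Eq. (16), $Y_+=-e^{2\kappa\ell}A_+/B_-$. At $\kappa=0$, the diagonal evolution from $\psi_\pm(0,0)=(\pm M,1)$ gives $A_+=-B_-$, so $Y_+(0)=1$. Since $\zeta<0$, $\varphi(0)$ is an odd multiple of $\pi$. Thus $\varphi(0)=\pi$.

## Appendix D: Proof of the inequalities (19)

For any spectral solution, put $P=\sqrt{-R}\;\Omega'(E)$. By Eq. (10), $P$ is real on the real axis. Near each endpoint of a cut, Schwarz reflection makes $\Omega$ analytic in the local square root, so $P$ is bounded there. Thus $P$ is entire.

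On $C_N$, Eq. (11) gives $\Omega'\to4$, that is, $P^2/R\to-16$. Inside $C_N$ the function $R$ has $2N+2$ zeros, so $P$ has $N+1$.

Since $w$ vanishes at both ends of $[b_{n-1},a_n]$, Rolle's theorem supplies one zero of $P$ in each such interval, for $1\le n\le N$. If $b_0=a_1=0$, the corresponding zero is supplied by the double zero of $R$.

The remaining zero lies in $(-\infty,b_0)$. Otherwise $P$ would be positive there, as it is at $E\to-\infty$. Then $\varphi'=-P/\sqrt R$ would be negative on $\Sigma_0$, although $\varphi$ must rise from $0$ to $\pi$.

All zeros are now accounted for. On $\Sigma_0$, the derivative $\varphi'$ can change sign only once, from negative to positive, so $\varphi\le\pi$. On every other cut $\varphi$ is monotonic, and by (10) it increases.

Between consecutive cuts, $w$ has a single extremum and hence a single sign. Near $a_n$,
$$\Omega-\Omega(a_n)\simeq \text{const}\,\sqrt{a_n-E}.$$
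The increase of $\varphi$ to the right of $a_n$ shows that the constant is positive. Thus $w>0$ to the left of $a_n$.

## Appendix E: Evaluating the action

Equations (5) conserve
$$\int(r_xq_x+r^2q^2)\,dx=I/16 .$$
They also imply $(rq_x)_t=\Pi_x$, where $\Pi=rq_{xx}-r_xq_x-r^2q^2$. Multiplying by $x$ and integrating over the ring, we get
$$\frac d{dt}\int xrq_x\,dx=2\ell\,\Pi(\ell,t)+\frac I8-\int r^2q^2dx .$$
The integral $\int xrq_x\,dx$ vanishes at $t=0$ and at $t=1$. Since $S=8\iint r^2q^2\,dx\,dt$, Eq. (B2) gives

$$S=I+32\ell\chi_1 .\tag{E1}$$

The Cauchy representation of $\theta/\kappa$ is
$$\frac\theta\kappa=2\ell+\frac2\pi\int_0^\infty\frac{\gamma\,dk}{k^2-E}+\frac2\pi\int_0^\infty\frac{p\,d\kappa'}{\kappa'^2+E}.$$
Comparing it with Eq. (8) gives $\Lambda$ in Eq. (12), as well as
$$I=\frac{256}\pi\left(\int_0^\infty k^2\gamma\,dk+\int_0^\infty\kappa^2p\,d\kappa\right).$$
The formula for $H$ in (12) is the definition of $\zeta$.

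To find $\chi_1$, we integrate $\chi\,\kappa\theta'(E)$ around $C_N$. Since $\kappa\theta'\to-\ell$, the integral tends to $-2\pi i\ell\chi_1$. The factor $\kappa\theta'=-2E\Delta'/\sqrt{-R}$ changes sign across the cuts. Collapsing the contour and using Eq. (21), we find
$$32\ell\chi_1=\frac{16}\pi\int_\Sigma|E|^{1/2}\left(u+\ln|4\sinh^2\theta|\right)(d\gamma+dp).$$

We integrate by parts, using
$$\int_0^\gamma\ln(4\sinh^2y)\,dy=\gamma^2+\mathrm{Li}_2(e^{-2\gamma})-\frac{\pi^2}6,\qquad \int_0^p\ln(4\sin^2y)\,dy=-\operatorname{Im}\mathrm{Li}_2(e^{2ip}).$$
The derivatives of $ku$ and $\kappa u$ are both $u+16E+2$. The terms $16E$ cancel $I$ in Eq. (E1), and the constant terms give $-2\Lambda$. What remains is Eq. (13).
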